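\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\co}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sA}{\mathscr A}
\newcommand{\sH}{\mathscr H}
\newcommand{\sP}{\mathscr P}
\newcommand{\kb}{\bar k}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\Pet}{\mathrm{Pet}}
\newcommand{\Wk}{\mathrm{Wk}}
\newcommand{\inv}{\mathrm{inv}}
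\newcommand{\dv}{\mathrm{div}}
\newcommand{\length}{\mathrm{length}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{bigtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}

\begin{document}
\title[The Gross-Kohnen-Zagier formula for Heegner-Drinfeld cycles]{A direct proof of the Gross-Kohnen-Zagier formula for Heegner-Drinfeld cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two unramified quadratic extensions of a function field determine two Heegner-Drinfeld cycles on the moduli stack of $\PGL_2$-shtukas with $r$ legs. Howard and Shnidman expressed the intersection pairing of their cuspidal components as the $r$-th derivative of a product of toric periods.

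We give a short proof of this formula. The intersection of one cycle with a Hecke translate of the other is finite, and we read off its length from explicit equations. The argument uses no $\ell$-adic sheaves, no cohomology of shtukas, and no regularized trace formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $k$ with $q$ elements, and a curve $X$ over $k$ that is smooth, projective, and geometrically connected. Write $F=k(X)$ and $G=\PGL_2$. To an \'etale double cover of $X$ and an even integer $r\ge0$, Yun and Zhang \cite{YZ} attached a Heegner-Drinfeld cycle on a moduli stack of $G$-shtukas with $r$ legs, and they related its self-intersection to the $r$-th central derivative of an $L$-function. Howard and Shnidman \cite{HS} then computed the intersection of the cycles attached to two different covers. Their formula is a higher derivative analogue of the theorem of Gross, Kohnen, and Zagier \cite{GKZ}.

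The proof in \cite{HS} adapts the machinery that Yun and Zhang built to handle an improper intersection. For different covers, however, the intersection is proper. The purpose of this paper is to prove the formula by listing the points of intersection and computing their multiplicities.

\subsection{Statement of the theorems}

Let $f_1:Y_1\to X$ and $f_2:Y_2\to X$ be geometrically connected \'etale double covers that are not isomorphic, and put $Y=Y_1\times_XY_2$. Let $\tau_j$ be the nontrivial automorphism of $Y$ over $Y_j$, and set $\tau=\tau_1\tau_2$. Dividing by $\tau$ gives a tower of connected \'etale double covers
\[
Y\xrightarrow{\ \nu\ }Y_3\xrightarrow{\ f_3\ }X .
\]
Write $K_3$ for the function field of $Y_3$, and $\eta:\Pic(Y_3)\to\{\pm1\}$ for the character attached to $\nu$. This character is trivial on $f_3^*\Pic(X)$. Indeed, $Y/X$ is biquadratic, so the fiber of $Y_3$ over a closed point is either one point that splits in $Y$, or two points with the same behavior in $Y$.

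Let $f_0:Y_0=X\sqcup X\to X$ be the split cover, and for $0\le j\le3$ put
\[
T_j=(\mathrm{Res}_{Y_j/X}\G_m)/\G_m,\qquad [T_j]=T_j(F)\backslash T_j(\A),
\]
where $\A$ is the adele ring of $F$. An unramified automorphic form on $G$ is a function of rank two vector bundles on $X$, invariant under twisting by line bundles. A point of $[T_j]$ determines a line bundle $\cL$ on $Y_j$ up to twist, and we evaluate the form at this point by evaluating it at $f_{j*}\cL$. This is the canonical transfer of \cite[\S3.1]{HS}, expressed in terms of bundles.

Let $\pi$ be an unramified cuspidal automorphic representation of $G(\A)$, and let $\phi\in\pi$ be a nonzero spherical vector. The spherical Hecke algebra $\sH$, taken with $\Q$-coefficients, acts on $\phi$ by a real-valued character $\lambda_\pi$. With the measures of \S\ref{ss:notation}, define
\[
\sP_0(\phi,s)=\int_{[T_0]}\phi(t)\,|t|^{2s}\,dt,\qquad
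\sP_3(\phi,\eta)=\int_{[T_3]}\phi(t)\,\eta(t)\,dt,
\]
and
\[
C_r(\pi)=(\log q)^{-r}\,\frac{d^r}{ds^r}\Big|_{s=0}\
\frac{\sP_0(\phi,s)\,\sP_3(\overline\phi,\eta)}{\langle\phi,\phi\rangle_\Pet}.
\]

On the geometric side, fix an even $r\ge0$ and signs $\mu_1,\dots,\mu_r$ with sum zero. For $j\in\{1,2\}$ there is a Heegner-Drinfeld class
\[
[\Sht^r_{T_j}]\in\Ch_{c,r}(\Sht_G^r)
\]
in the Chow group with proper support; see \S\ref{ss:shtukas}. Let $\tilde W_j$ be the $\sH$-module it generates. Let $W_1$ and $W_2$ be the quotients of $\tilde W_1$ and $\tilde W_2$ by the left and right kernels of the intersection pairing $\tilde W_1\times\tilde W_2\to\Q$. Inside $W_j(\R)=W_j\otimes\R$, let $W_{j,\pi}$ be the $\lambda_\pi$-eigenspace, and let $W_{j,\Eis}$ be the subspace killed by the Eisenstein ideal of \S\ref{ss:forms}.

The following is the main result of \cite{HS}, together with the decomposition needed to state it.

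\begin{bigtheorem}[Howard-Shnidman]\label{thm:A}
For $j\in\{1,2\}$ we have
\[
W_j(\R)=W_{j,\Eis}\oplus\bigoplus_\pi W_{j,\pi},
\]
where $\pi$ runs over the unramified cuspidal automorphic representations. For each $\pi$, the components $[\Sht^r_{T_j}]_\pi\in W_{j,\pi}$ of the Heegner-Drinfeld classes satisfy
\[
\big\langle[\Sht^r_{T_1}]_\pi,[\Sht^r_{T_2}]_\pi\big\rangle=C_r(\pi).
\]
\end{bigtheorem}

We deduce this from a closed formula. The algebra $\sH$ has a basis $\{h_D\}$ indexed by the effective divisors on $X$. For each $D$, consider the finite set
\[
\Xi_D=\{\xi\in H^0(Y_3,\co(f_3^*D)):\Tr_{K_3/F}(\xi)=1\}\subset K_3^\times .
\]
Each $\xi\in\Xi_D$ gives an effective divisor $B_\xi=\dv(\xi)+f_3^*D$ on $Y_3$, of degree $2\deg D$.

\begin{bigtheorem}\label{thm:B}
For every effective divisor $D$ on $X$,
\[
\big\langle[\Sht^r_{T_1}],\,h_D*[\Sht^r_{T_2}]\big\rangle
=\sum_{\xi\in\Xi_D}\ \sum_{0\le A\le B_\xi}\eta(A)\,(2\deg D-2\deg A)^r ,
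\]
where $A$ runs over divisors on $Y_3$, and $0^0=1$.
\end{bigtheorem}

Here is the idea. A point of the intersection amounts to an element $\xi\in\Xi_D$ and a sequence $E_0,\dots,E_r$ of effective divisors on $Y_{\kb}$ with norm $B_\xi$, such that
\[
E_i=E_{i-1}+z_i-\tau z_i\quad\text{for points }z_i\in Y(\kb),\qquad E_r=\Fr(E_0).
\]
The deformations of this point are governed by identities between monic polynomials. These are weighted homogeneous, except for terms of higher weight contributed by Frobenius. B\'ezout's theorem then shows that the multiplicity of the point is
\begin{equation}\label{intro mult}
\prod_{i=1}^r(\text{multiplicity of $z_i$ in $E_i$}).
\end{equation}
The sum of these products is the trace of an operator that can be diagonalized by hand, and this gives Theorem \ref{thm:B}. Unfolding the periods produces the same divisor sum, and Theorem \ref{thm:A} follows.

\subsection{Relation to earlier work}

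Several ingredients come from \cite{HS}, and through it from \cite{Jacquet,YZ}. The invariant $\xi$ is that of \cite[\S2]{HS}. The translation of bundle maps into divisors, and of modifications into moves $\tau z\mapsto z$, appears in \cite[\S\S3.4, 4.2, 4.3]{HS}. The diagonalization in \S\ref{ss:count} is a version of \cite[\S5.1]{HS} for symmetric powers. The use of the Eisenstein ideal and the formal argument of \S\ref{ss:proofA} follow \cite[\S\S4, 9]{YZ}. We prove all of these in the form we need, and no result of \cite{HS} is assumed. The plan of counting points and computing lengths of deformation spaces is the classical one of \cite{GZ,GKZ}, with \eqref{intro mult} in the role of Gross's formula for canonical liftings \cite{Gross}.

The new steps are the reduction to a length in \S\ref{ss:length} and the computation of that length in \S\ref{ss:local}. They replace the octahedron lemma and the trace formula for correspondences of \cite[Appendix A]{YZ}, along with the smoothness results and the comparison of $\ell$-adic sheaves in \cite{HS}. Moreover, they apply to every $D$. The geometric argument of \cite{HS} requires $\deg D$ to be large, and reaches the remaining Hecke operators through the finiteness theorems for the cohomology of $\Sht^r_G$ in \cite[\S\S7, 9]{YZ}. That step is now unnecessary. On the analytic side we pair finitely supported functions, so there is no kernel to regularize or to expand spectrally. From \cite{YZ} we import only the construction of the objects that occur in Theorem \ref{thm:A}.

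We know of no proof of Theorem \ref{thm:A} other than that of \cite{HS}. Its extension to Iwahori level by Li \cite{Li} uses the sheaf-theoretic method, as do the extensions \cite{YZ2,Bieker} of the Yun-Zhang formula. Related formulas for other groups have been derived from the higher Siegel-Weil formula \cite{CH} and from the geometric Langlands program \cite{LW,Wang}.

\subsection{Notation}\label{ss:notation}

The characteristic of $k$ is arbitrary, and degrees are taken over $k$. We write $\Fr$ for the $q$-power Frobenius. For a curve $C$ and a $k$-scheme $S$, pullback along $\mathrm{id}\times\Fr_S$ on $C_S=C\times_kS$ is denoted $\Fr^*$. A point of $C(S)$ is identified with its graph, and effective divisors on $C_S$ are always relative Cartier divisors. A \emph{test ring} is an Artinian local $\kb$-algebra with residue field $\kb$.

We write $\Pic_X(k)$ for the groupoid of line bundles on $X$. Its actions on rank two bundles on $X$, and on line bundles on $Y_j$, have quotient groupoids
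\[
\Bun_G(k)=G(F)\backslash G(\A)/G(\mathbb O),\qquad
\Bun_{T_j}(k)=T_j(F)\backslash T_j(\A)/T_j(\mathbb O),
\]
where $\mathbb O\subset\A$ is the ring of integral adeles. Haar measures give volume one to $G(\mathbb O)$ and $T_j(\mathbb O)$. Thus the Petersson product and the periods are \emph{sums over these groupoids}, meaning that each isomorphism class is weighted by the inverse of the order of its automorphism group. If $t\in[T_0]$ corresponds to the line bundle $(\cL_+,\cL_-)$ on $X\sqcup X$, then $|t|=q^{\deg\cL_+-\deg\cL_-}$.

Throughout, $D$ is an effective divisor on $X$, of degree $d\ge0$.

\section{Two-by-two matrices and their invariants}\label{s:triples}

In this section $(Y',Y'')$ is either $(Y_1,Y_2)$ or $(Y_0,Y_3)$, with structure maps $f'$ and $f''$. Put $\tilde Y=Y'\times_XY''$, and let $\tau$ be the involution acting nontrivially on both factors. In both cases the quotient by $\tau$ is a double cover $\nu:\tilde Y\to Y_3$. In the second case $\tilde Y=Y_3\sqcup Y_3$ and $\nu=\mathrm{id}\sqcup\sigma$, where $\sigma$ is the involution of $Y_3/X$.

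Let $R$ be either $k$ or a test ring.

\subsection{Invariants of triples}

\begin{definition}
A \emph{triple} $M=(\cL',\cL'',\gamma)$ over $R$ consists of line bundles $\cL'$ on $Y'_R$ and $\cL''$ on $Y''_R$, and a morphism $\gamma:f''_*\cL''\to f'_*\cL'$ whose determinant has zero scheme $D_R$.
\end{definition}

A triple can be twisted by a line bundle $\cN$ on $X_R$, and we denote the result by $M\otimes\cN$.

\'Etale locally on $X_R$ we may split both covers and trivialize both line bundles. Then $\gamma$ becomes a matrix $(a_{ij})$, well defined up to permuting the rows, permuting the columns, and scaling rows and columns by units. The four entries correspond to the four sheets of $\tilde Y$, and the two diagonals to the two sheets of $Y_3$. The entries glue to a section of $\cL'|_{\tilde Y_R}\otimes(\cL''|_{\tilde Y_R})^{-1}$, whose zero scheme we call $\dv(M)$. The pairs
\[
\Big(\frac{a_{11}a_{22}}{\det\gamma},\ \frac{-a_{12}a_{21}}{\det\gamma}\Big)
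\]
glue to a section of trace one
\[
\inv(M)\in H^0(Y_3,\co(f_3^*D))\otimes_kR .
\]
Neither $\dv(M)$ nor $\inv(M)$ changes when $M$ is twisted.

If $B$ is an effective divisor on $Y_3$, a \emph{lift} of $B$ over $R$ is an effective divisor $E$ on $\tilde Y_R$ with $E+\tau E=\nu^*B_R$. Suppose that $\inv(M)=\xi$ lies in $\Xi_D$. Then $a_{11}a_{22}$ and $a_{12}a_{21}$ are local equations for $B_\xi$, and therefore $\dv(M)$ is a lift of $B_\xi$.

\subsection{Classification of triples}

\begin{proposition}\label{prop:triples}
Let $\xi\in\Xi_D$, and let $E$ be a lift of $B_\xi$ over $R$. There is a triple $M$ with $\inv(M)=\xi$ and $\dv(M)=E$. For any such $M$, the functor $\cN\mapsto M\otimes\cN$ is an equivalence from the groupoid of line bundles on $X_R$ to the groupoid of all such triples.
\end{proposition}

\begin{proof}
First work \'etale locally on $X_R$. Write $\xi=(\xi_1,\xi_2)$, and let $\delta$ be an equation for $D$. Choose equations $a_{11}$ and $a_{12}$ for $E$ on the corresponding sheets, and set
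\[
a_{22}=\delta\xi_1/a_{11},\qquad a_{21}=-\delta\xi_2/a_{12}.
\]
As $E$ lifts $B_\xi$, these are equations for $E$ on the other two sheets. The matrix $(a_{ij})$ has determinant $\delta$, invariant $\xi$, and divisor $E$.

Any other solution has entries $u_{ij}a_{ij}$ for units $u_{ij}$. Equality of the invariants says that $u_{11}u_{22}$ and $u_{12}u_{21}$ both equal the ratio of the determinants. Hence $u_{ij}=\alpha_i/\beta_j$ for units $\alpha_i$ and $\beta_j$, which are unique up to a common factor.

Thus solutions exist locally, and the isomorphisms between any two form a $\G_m$-torsor. In other words, the solutions form a $\G_m$-gerbe on $X_R$. Both claims follow if this gerbe is trivial, so it is enough to know that $H^2_{\text{\'et}}(X_R,\G_m)=0$. For $R=k$ and $R=\kb$ this is the vanishing of the Brauer group of a smooth projective curve over a finite or algebraically closed field \cite[Example III.2.22]{Milne}. For a test ring it follows by induction on the length, because $H^2(X_{\kb},\co)=0$.
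\end{proof}

\section{The period calculation}

\subsection{Automorphic forms and projectors}\label{ss:forms}

Let $\sA$ be the space of finitely supported complex functions on $\Bun_G(k)$. The Hecke algebra acts on it by the self-adjoint operators
\[
(h_D*\phi)(\cE)=\sum_{\cE'}\phi(\cE'),
\]
where $\cE'$ runs over the rank two subsheaves of $\cE$ for which $\det\cE'\to\det\cE$ has divisor $D$. (In \cite{HS}, $h_D$ is called $f_D$.) As an algebra, $\sH$ is the polynomial ring on the $h_x$, for $x$ a closed point of $X$. The \emph{Eisenstein ideal} $\mathcal I^\Eis$ is the kernel of
\[
a_\Eis:\sH\to\Q[\Pic(X)],\qquad h_x\mapsto[\co(x)]+q^{\deg x}[\co(-x)].
\]

We use three standard facts. Unramified cusp forms lie in $\sA$, and span a finite-dimensional space \cite[\S5]{BJ}. This space is the sum of the spherical lines of the representations $\pi$, and the characters $\lambda_\pi$ are distinct by multiplicity one \cite[\S11]{JL}. Finally, $L(\pi\otimes\chi,s)$ is entire for every Hecke character $\chi$ \cite[\S11]{JL}.

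\begin{lemma}\label{lem:projector}
Every element of $\mathcal I^\Eis$ maps $\sA$ into the cusp forms. For each $\pi$ there is an $e_\pi\in\mathcal I^\Eis\otimes\R$ that acts on $\sA$ as the orthogonal projection onto the spherical line of $\pi$.
\end{lemma}

\begin{proof}
The constant term of $\phi\in\sA$ is the function $\phi_N$ on $\Pic(X)$ whose value at $\cL$ is the average of $\phi$ over the extensions of $\co$ by $\cL$. Sorting the subsheaves $\cE'$ according to whether they contain $\cL$ gives
\[
(h_x*\phi)_N(\cL)=\phi_N(\cL(x))+q^{\deg x}\phi_N(\cL(-x)).
\]
So $\sH$ acts on constant terms through $a_\Eis$, which proves the first claim.

Suppose that $\lambda_\pi$ vanishes on $\mathcal I^\Eis$. The elements $[\co(\pm x)]$ are integral over $a_\Eis(\sH)$, so $\lambda_\pi$ extends to a homomorphism $\chi:\Q[\Pic(X)]\to\C$. Then $\lambda_\pi(h_x)=\chi(x)+q^{\deg x}\chi(x)^{-1}$ for all $x$, and
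\[
L(\pi\otimes\chi^{-1},s-1/2)=\zeta_X(s)\,L(\chi^{-2},s-1).
\]
The zeros of a Hecke $L$-function lie in an open vertical strip of width one. Hence the last factor cannot cancel both poles $s=0$ and $s=1$ of $\zeta_X(s)$. This is a contradiction, as the left side is entire.

We may therefore choose $h\in\mathcal I^\Eis$ with $\lambda_\pi(h)\neq0$. Choose also $h'\in\sH\otimes\R$ with $\lambda_\pi(hh')=1$ and $\lambda_{\pi'}(h')=0$ for all $\pi'\neq\pi$. The operator $e_\pi=hh'$ is self-adjoint, maps $\sA$ into the spherical line of $\pi$, and is the identity on that line.
\end{proof}

\subsection{The analytic functional}

Define a function on $\Bun_G(k)$ by
\[
\psi(\cE)=\sum_{(\cL,\ f_{3*}\cL\cong\cE)}\eta(\cL),
\]
where the sum is over isomorphism classes of pairs consisting of a line bundle on $Y_3$ and an isomorphism as indicated. These pairs have no nontrivial automorphisms, and they form the fiber of $\Bun_{T_3}(k)\to\Bun_G(k)$ over $\cE$. As $\Pic(Y_3)/f_3^*\Pic(X)$ is finite, we have $\psi\in\sA$. Summing along the fibers gives
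\begin{equation}\label{psi}
\langle\psi,\phi\rangle_\Pet=\sP_3(\overline\phi,\eta).
\end{equation}

For $h\in\sH\otimes\R$, set
\[
\J(h,s)=\sP_0(h*\psi,s),\qquad
\J_r(h)=(\log q)^{-r}\frac{d^r}{ds^r}\Big|_{s=0}\J(h,s).
\]
The period here is a finite sum, since $\Bun_{T_0}(k)\to\Bun_G(k)$ is at most two-to-one on isomorphism classes.

\begin{proposition}\label{prop:J}
We have
\[
\J(h_D,s)=\sum_{\xi\in\Xi_D}\ \sum_{0\le A\le B_\xi}\eta(A)\,q^{2s(\deg A-d)}.
\]
\end{proposition}

\begin{proof}
The value $(h_D*\psi)(\cE)$ is the sum of $\eta(\cL)$ over isomorphism classes of pairs $(\cL,\gamma:f_{3*}\cL\to\cE)$ for which $\det\gamma$ has divisor $D$. Hence $\J(h_D,s)$ is the sum of
\[
\eta(\cL)\,q^{2s(\deg\cL_+-\deg\cL_-)}
\]
over the groupoid of triples $((\cL_+,\cL_-),\cL,\gamma)$ for $(Y_0,Y_3)$ over $k$, taken modulo $\Pic_X(k)$. By Proposition \ref{prop:triples}, this groupoid is equivalent to the set of pairs $(\xi,E)$ with $\xi\in\Xi_D$ and $E$ a lift of $B_\xi$.

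The lifts of $B_\xi$ to $Y_3\sqcup Y_3$ are the divisors $(A,\sigma(B_\xi-A))$ with $0\le A\le B_\xi$. For the corresponding triple,
\[
\co(A)\cong f_3^*\cL_+\otimes\cL^{-1},\qquad
\co(\sigma(B_\xi-A))\cong f_3^*\cL_-\otimes\cL^{-1}.
\]
It follows that $\eta(\cL)=\eta(A)$ and $\deg\cL_+-\deg\cL_-=\deg A-d$.
\end{proof}

\section{Intersections on the moduli of shtukas}

\subsection{Shtukas and Hecke correspondences}\label{ss:shtukas}

We recall from \cite[\S5 and \S A.1]{YZ} the objects that enter the statement of Theorem \ref{thm:A}. Although $q$ is odd throughout \cite{YZ}, these constructions do not depend on the characteristic, and we use them for all $q$ as in \cite[\S4.1]{HS}.

An $S$-point of the stack $\Sht_2^r$ consists of legs $x_1,\dots,x_r\in X(S)$ and a chain
\[
\cE_0\dashrightarrow\cE_1\dashrightarrow\cdots\dashrightarrow\cE_r\cong\Fr^*\cE_0
\]
of rank two bundles on $X_S$. The $i$-th arrow is an inclusion $\cE_{i-1}\subset\cE_i$ if $\mu_i=1$, and an inclusion $\cE_{i-1}\supset\cE_i$ if $\mu_i=-1$. In either case the quotient is a line bundle on $x_i$. Both $\Sht^r_2$ and its \'etale quotient
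\[
\Sht^r_G=\Sht^r_2/\Pic_X(k)
\]
are smooth separated Deligne-Mumford stacks of dimension $2r$. Intersection and degree define a pairing $\langle\cdot,\cdot\rangle$ on the rational Chow group $\Ch_{c,r}(\Sht_G^r)$ of $r$-cycles with proper support.

For $j\in\{1,2\}$, consider the stack of points $y_1,\dots,y_r\in Y_j(S)$ and line bundles $\cL_0,\dots,\cL_r$ on $Y_{j,S}$, with $\cL_i=\cL_{i-1}(\mu_iy_i)$ and an isomorphism $\cL_r\cong\Fr^*\cL_0$. Its quotient by $\Pic_X(k)$ is a smooth proper Deligne-Mumford stack $\Sht^r_{T_j}$ of dimension $r$. Applying $f_{j*}$ defines a finite morphism $\theta_j:\Sht^r_{T_j}\to\Sht^r_G$, and $[\Sht^r_{T_j}]$ denotes the image of the fundamental class. These quotient stacks agree with the fiber products used in \cite{HS}; see \cite[\S\S5.2, 5.4]{YZ}.

Let $\Sht_2^r(h_D)$ classify two shtukas $\cE_\bullet$ and $\cE'_\bullet$ with the same legs, together with morphisms $\gamma_i:\cE_i\to\cE_i'$ that are compatible with the two chains and whose determinants have divisor $D_S$. Its quotient $\Sht^r_G(h_D)$ by $\Pic_X(k)$ has dimension $2r$, and both projections to $\Sht_G^r$ are proper. The fundamental cycles of these correspondences define the action of the algebra $\sH$ on $\Ch_{c,r}(\Sht^r_G)$. The action is self-adjoint, because $(\cE_\bullet,\cE'_\bullet,\gamma)\mapsto(\cE'_\bullet,\cE_\bullet(D),\gamma^{-1})$ identifies each correspondence with its transpose.

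Set $\I_r(h)=\langle[\Sht^r_{T_1}],h*[\Sht^r_{T_2}]\rangle$. By the projection formula,
\begin{equation}\label{gysin}
\I_r(h_D)=\deg\,(\theta_2\times\theta_1)^![\Sht^r_G(h_D)] ,
\end{equation}
the degree of a zero-cycle class on the fiber product
\[
Z_D=\Sht^r_{T_2}\times_{\Sht^r_G}\Sht^r_G(h_D)\times_{\Sht^r_G}\Sht^r_{T_1}.
\]

\subsection{Walks of divisors}\label{ss:walks}

From now on triples and lifts refer to the pair $(Y_1,Y_2)$, so that $\tilde Y=Y$. We regard $\Sym^nY$ as the scheme of effective divisors of degree $n$ on $Y$.

\begin{definition}
Let $B$ be an effective divisor of degree $n$ on $Y_3$. The \emph{scheme of walks}
\[
\Wk_B\subset(\Sym^nY)^{r+1}\times Y^r
\]
is the closed subscheme of tuples $(E_0,\dots,E_r,z_1,\dots,z_r)$ satisfying
\begin{align}
E_0+\tau E_0&=\nu^*B,\label{w1}\\
E_i+\tau z_i&=E_{i-1}+z_i\qquad(1\le i\le r),\label{w2}\\
E_r&=\Fr^*E_0 .\label{w3}
\end{align}
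\end{definition}

Adding \eqref{w2} to its $\tau$-conjugate shows that $E_i+\tau E_i$ is independent of $i$, so every $E_i$ is a lift of $B$. As $\tau$ has no fixed points, $z_i$ lies on $E_i$. Thus $\Wk_B$ has finitely many geometric points, and is a finite $k$-scheme.

\begin{proposition}\label{prop:walks}
There is an equivalence
\[
Z_D(R)\cong\bigsqcup_{\xi\in\Xi_D}\Wk_{B_\xi}(R),
\]
functorial in the test ring $R$. In particular, $Z_D$ has finitely many $\kb$-points, these have no nontrivial automorphisms, and their deformation rings are the local rings of the $\kb$-schemes $\Wk_{B_\xi}\otimes\kb$.
\end{proposition}

\begin{proof}
By the definitions, $Z_D=\tilde Z_D/\Pic_X(k)$, where an $R$-point of $\tilde Z_D$ consists of points $y_i=(y_i',y_i'')\in Y(R)$ for $1\le i\le r$, triples $M_0,\dots,M_r$, and an isomorphism $M_r\cong\Fr^*M_0$. Consecutive triples are related by
\begin{equation}\label{modify}
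M_{i-1}=(\cL',\cL'',\gamma),\qquad
M_i=\big(\cL'(\mu_iy'_i),\ \cL''(\mu_iy''_i),\ \gamma\big).
\end{equation}

The sections $\inv(M_i)$ agree away from the legs, and hence everywhere. Their common value $\xi$ is therefore fixed by $\Fr^*$. The only solutions of $a^q=a$ in $R$ are the elements of $k$, so $\xi\in\Xi_D$, and each $E_i=\dv(M_i)$ is a lift of $B_\xi$. The pullbacks of $y_i'$ and $y_i''$ to $Y_R$ are $y_i+\tau_1y_i$ and $y_i+\tau_2y_i$, whence
\[
E_i=E_{i-1}+\mu_i(\tau_1y_i-\tau_2y_i).
\]
This is \eqref{w2}, if we put $z_i=\tau_1y_i$ when $\mu_i=1$ and $z_i=\tau_2y_i$ when $\mu_i=-1$. We have defined a map $\tilde Z_D(R)\to\bigsqcup_\xi\Wk_{B_\xi}(R)$ that is invariant under $\Pic_X(k)$. As $R$ is strictly henselian, it remains to show that each fiber is a nonempty torsor under the groupoid $\Pic_X(k)$.

Fix $\xi$ and a walk; the walk determines the points $y_i$. By Proposition \ref{prop:triples} there is a triple $M_0$ with invariant $\xi$ and divisor $E_0$. The rule \eqref{modify} then produces triples $M_1,\dots,M_r$. Indeed, $\gamma$ stays regular because $E_i$ is effective, and $\det\gamma$ keeps its divisor because its source and target are twisted by the same point of $X(R)$. The triples $M_r$ and $\Fr^*M_0$ have the same invariant and the same divisor, so
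\[
M_r\cong\Fr^*M_0\otimes\cN
\]
for a line bundle $\cN$ on $X_R$. It has degree zero, since $\sum\mu_i=0$.

Apply Proposition \ref{prop:triples} twice more. The possible initial triples are the twists $M_0\otimes\cP$, and an isomorphism $M_r\otimes\cP\cong\Fr^*(M_0\otimes\cP)$ is the same as an isomorphism $\cN\cong\Fr^*\cP\otimes\cP^{-1}$. Our fiber is thus the groupoid of $R$-points of the fiber over $\cN$ of the morphism of Picard stacks
\[
\Pic_X\to\Pic_X^0,\qquad\cP\mapsto\Fr^*\cP\otimes\cP^{-1}.
\]
By Lang's theorem \cite{Lang}, applied to $\G_m$ and to the Jacobian, this morphism is an \'etale torsor under $\Pic_X(k)$. Over $R$ the torsor is trivial.
\end{proof}

\subsection{The intersection number as a length}\label{ss:length}

The Hecke correspondence may be singular where a leg meets $D$. All we need to know about it is how many equations define it.

\begin{lemma}\label{lem:equations}
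\'Etale locally, $\Sht^r_G(h_D)$ is defined by $2d+r$ equations in a smooth $k$-scheme of dimension $2d+3r$.
\end{lemma}

\begin{proof}
Let $S\to\Sht_2^r$ be an \'etale chart, with universal shtuka $\cE'_\bullet$. Thus $S$ is smooth of dimension $2r$. We build $\Sht_2^r(h_D)\times_{\Sht^r_2}S$ in stages.

Let $Q_i\to S$ be the Quot scheme of subsheaves of $\cE_i'$ of colength $d$. It is smooth of relative dimension $2d$, because for a rank two bundle $\cE$ and a torsion sheaf $\mathcal T$ of length $d$ on a smooth curve we have $\dim\mathrm{Hom}(\cE,\mathcal T)=2d$ and $\mathrm{Ext}^1(\cE,\mathcal T)=0$. We start from $Q_0$, which classifies $(\cE_0,\gamma_0)$ and is smooth of dimension $2d+2r$.

Suppose that $(\cE_{i-1},\gamma_{i-1})$ has been chosen. A modification $\cE_i$ at $x_i$ is given by a line subbundle $\ell\subset\cE_{i-1}|_{x_i}$: the preimage of $\ell$ in $\cE_{i-1}$ is $\cE_i$ if $\mu_i=-1$, and is $\cE_i(-x_i)$ if $\mu_i=1$. Let $\ell'$ correspond to $\cE'_i$ in the same way. Then $\gamma_{i-1}$ induces a morphism $\gamma_i:\cE_i\to\cE'_i$ exactly when the map of line bundles
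\[
\ell\to(\cE'_{i-1}|_{x_i})/\ell'
\]
vanishes. So each of the $r$ steps locally adds one variable and one equation. No step changes the divisor of the determinant.

Finally, we require that $\cE_r$ and $\Fr^*\cE_0$ be the same subsheaf of $\cE'_r\cong\Fr^*\cE'_0$. This is the equality of two $S$-morphisms to $Q_r$, and is locally given by $2d$ equations. It forces $\dv(\det\gamma_0)$ to lie in the fixed scheme of Frobenius on $\Sym^dX$, which is finite and reduced. The remaining condition $\dv(\det\gamma_0)=D$ is therefore open and closed.
\end{proof}

\begin{proposition}\label{prop:length}
We have
\[
\I_r(h_D)=\sum_{\xi\in\Xi_D}\length(\Wk_{B_\xi}\otimes\kb).
\]
\end{proposition}

\begin{proof}
Put $V=\Sht^r_{T_2}\times\Sht^r_{T_1}\times\Sht^r_G(h_D)$. The class in \eqref{gysin} is the refined pullback of $[V]$ by the diagonal of the smooth stack $\Sht^r_G\times\Sht^r_G$, and the preimage of this diagonal is $Z_D$.

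Work \'etale locally at a point of $Z_D$. By Lemma \ref{lem:equations}, $V$ is defined by $2d+r$ equations in a smooth scheme of dimension $2d+5r$. The diagonal imposes $4r$ more. As $Z_D$ has dimension zero, these $2d+5r$ equations form a system of parameters in a regular local ring, and hence a regular sequence. So $V$ has pure dimension $4r$ at this point, and the equations of the diagonal form a regular sequence on it. In this situation the refined pullback of $[V]$ is the fundamental cycle of $Z_D$ \cite[\S\S6.2, 7.1]{Fulton}. Its degree is computed by Proposition \ref{prop:walks}.
\end{proof}

\subsection{Local multiplicities}\label{ss:local}

We need the weighted form of the local B\'ezout theorem, which is well known; compare \cite[\S12]{AGV}.

\begin{lemma}\label{lem:bezout}
Give the variables of $\kb[[a_1,\dots,a_N]]$ positive integer weights $m_1,\dots,m_N$. For $1\le j\le N$, let $g_j$ be the sum of a homogeneous polynomial $g_j^0$ of weight $n_j>0$ and terms of higher weight. If the origin is the only common zero of the $g_j^0$ in $\kb^N$, then
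\[
\dim_{\kb}\kb[[a_1,\dots,a_N]]/(g_1,\dots,g_N)=\frac{n_1\cdots n_N}{m_1\cdots m_N}.
\]
\end{lemma}

\begin{proof}
If every $m_j$ is $1$, this says that hypersurfaces whose tangent cones meet only at the origin have intersection number equal to the product of their multiplicities \cite[\S12.4]{Fulton}. The substitution $a_j=b_j^{m_j}$ reduces the general case to this one, because $\kb[[b_1,\dots,b_N]]$ is free of rank $m_1\cdots m_N$ over $\kb[[a_1,\dots,a_N]]$.
\end{proof}

For a divisor $E$ on a curve over $\kb$, write $E(y)$ for the multiplicity of $y$ in $E$. If $E$ is effective, put $E!=\prod_yE(y)!$.

\begin{proposition}\label{prop:local}
The local ring of $\Wk_B\otimes\kb$ at $(E_0,\dots,E_r,z_1,\dots,z_r)$ has length $\prod_{i=1}^rE_i(z_i)$.
\end{proposition}

\begin{proof}
We describe the deformations of this point to a test ring $R$. Condition \eqref{w1} may be ignored. Indeed, \eqref{w2} and \eqref{w3} place $E_0+\tau E_0$ in the fixed scheme of Frobenius on $\Sym^{2n}Y$, which is finite and reduced.

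Choose $t\in K_3$ to be a uniformizer at every point of $B$. At each $y\in Y(\kb)$ above $B$, the completed local ring of $Y_R$ is then $R[[t]]$, and the coordinate $t$ is fixed by both $\tau$ and $\Fr^*$. By Weierstrass preparation, a deformation of $E_i$ is a family of monic polynomials $P_{i,y}\in R[t]$ reducing to $t^{E_i(y)}$. A deformation of $z_i$ is an element $u_i$ of the maximal ideal. Condition \eqref{w2} becomes
\begin{equation}\label{step}
\begin{aligned}
P_{i,y}&=(t-u_i)P_{i-1,y}&&\text{if }y=z_i,\\
(t-u_i)P_{i,y}&=P_{i-1,y}&&\text{if }y=\tau z_i,\\
P_{i,y}&=P_{i-1,y}&&\text{otherwise.}
\end{aligned}
\end{equation}
Condition \eqref{w3} becomes
\begin{equation}\label{frob}
P_{r,\Fr(y)}=P_{0,y}^{(q)},
\end{equation}
where the superscript means that each coefficient is raised to the $q$-th power. The unknowns are the $u_i$ and the nonleading coefficients of the $P_{i,y}$, and there are $r+(r+1)n$ of them. Comparing coefficients gives $r(n+1)+n$ equations, which is the same number.

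Give $t$ and the $u_i$ weight one, and weight the coefficients so that every $P_{i,y}$ is homogeneous. The nonleading coefficients of a monic polynomial of degree $m$ then have weights $1,\dots,m$, so the product of the weights of all the unknowns is
\[
E_0!\,E_1!\cdots E_r!\,.
\]
The equations \eqref{step} are homogeneous. For fixed $i$ the product of their weights is
\[
(E_{i-1}+z_i)!=E_{i-1}!\cdot E_i(z_i).
\]
Each equation in \eqref{frob} equates an unknown of some weight $m$ with a term of weight $qm>m$. The parts of lowest weight are therefore the equations
\begin{equation}\label{initial}
P_{r,y}=t^{E_r(y)}\quad\text{for all }y,
\end{equation}
and the product of their weights is $E_r!$.

The system formed by \eqref{step} and \eqref{initial} has only the zero solution over $\kb$. Indeed, if every $P_{i,y}$ is a power of $t$, then \eqref{step} shows that $u_i=0$ and that every $P_{i-1,y}$ is a power of $t$; now descend from $i=r$. By Lemma \ref{lem:bezout} the length is
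\[
\frac{E_r!\,\prod_{i=1}^r\big(E_{i-1}!\cdot E_i(z_i)\big)}{E_0!\cdots E_r!}=\prod_{i=1}^rE_i(z_i).\qedhere
\]
\end{proof}

\begin{remark}
The definition of $\Wk_B$ and Proposition \ref{prop:local} also make sense for odd $r$. Take $r=1$ and $B=mw$, where $w\in Y_3(k)$ is inert in $Y$ and $m$ is odd. Each walk then has multiplicity $(m+1)/2$, the value familiar from the theory of canonical liftings \cite{Gross}.
\end{remark}

\section{Proofs of the main theorems}

\subsection{Counting walks}\label{ss:count}

\begin{proposition}\label{prop:count}
For every effective divisor $B$ on $Y_3$,
\[
\length(\Wk_B\otimes\kb)=\sum_{0\le A\le B}\eta(A)\,(\deg B-2\deg A)^r .
\]
\end{proposition}

\begin{proof}
Form the polynomial ring over $\Q$ with one variable $v_y$ for each $y\in Y(\kb)$ above $B$. It has a derivation $\partial$ and an automorphism $\Phi$, defined by
\[
\partial v_y=v_{\tau y},\qquad\Phi v_y=v_{\Fr(y)}.
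\]
Both preserve the span $V_B$ of the monomials $v^E=\prod_yv_y^{E(y)}$, where $E$ runs over the lifts of $B$ over $\kb$. Explicitly,
\[
\partial v^E=\sum_{z}E(z)\,v^{E-z+\tau z},\qquad\Phi v^E=v^{\Fr^*E}.
\]
Thus the coefficient of $v^{E_0}$ in $\partial^rv^{E_r}$ is the sum of $\prod_iE_i(z_i)$ over all solutions of \eqref{w2} with the given endpoints. By Proposition \ref{prop:local},
\[
\length(\Wk_B\otimes\kb)=\mathrm{Trace}(\Phi\circ\partial^r;V_B).
\]

For each $\kb$-point $w$ of $B$, choose $y$ above $w$ and set $v_w^\pm=v_y\pm v_{\tau y}$. Then $\partial v_w^\pm=\pm v_w^\pm$. The products
\[
b_A=\prod_w(v_w^+)^{B(w)-A(w)}(v_w^-)^{A(w)},
\]
indexed by the divisors $0\le A\le B$ on $Y_3\otimes\kb$, form a second basis of $V_B$. They satisfy
\[
\partial b_A=(\deg B-2\deg A)\,b_A,\qquad\Phi b_A=\pm\, b_{\Fr(A)} .
\]
Only the $A$ defined over $k$ contribute to the trace. If $\mathfrak p$ is a closed point of $B$, then $\Fr^{\deg\mathfrak p}$ acts on the points of $Y(\kb)$ above $\mathfrak p$ as the identity when $\eta(\mathfrak p)=1$, and as $\tau$ when $\eta(\mathfrak p)=-1$. Hence $\Phi$ fixes $\prod_{w\mid\mathfrak p}v_w^+$ and multiplies $\prod_{w\mid\mathfrak p}v_w^-$ by $\eta(\mathfrak p)$. So $\Phi b_A=\eta(A)b_A$ whenever $A$ is defined over $k$, and the formula follows.
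\end{proof}

\subsection{The proof of Theorem \ref{thm:B}}

Insert Proposition \ref{prop:count} into Proposition \ref{prop:length}, and recall that $\deg B_\xi=2d$. The result is Theorem \ref{thm:B}. \qed

\medskip

Now differentiate the formula of Proposition \ref{prop:J}. As $r$ is even, we find that $\I_r(h_D)=\J_r(h_D)$ for every effective $D$. The $h_D$ span $\sH$, and so
\begin{equation}\label{key}
\I_r(h)=\J_r(h)\qquad\text{for all }h\in\sH\otimes\R .
\end{equation}

\begin{remark}
If $Y_3$ is geometrically connected, then $\Xi_0=\{\xi\in k:2\xi=1\}$. The case $D=0$ of Theorem \ref{thm:B} then recovers \cite[Theorem C]{HS}: the pairing $\langle[\Sht^r_{T_1}],[\Sht^r_{T_2}]\rangle$ is $1$ if $r=0$ and $q$ is odd, and is $0$ otherwise.
\end{remark}

\subsection{The proof of Theorem \ref{thm:A}}\label{ss:proofA}

Suppose that $h\in\sH\otimes\R$ annihilates $\sA$. For all $h',h''\in\sH$, self-adjointness and \eqref{key} give
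\[
\big\langle h'*[\Sht^r_{T_1}],\ hh''*[\Sht^r_{T_2}]\big\rangle=\I_r(hh'h'')=\J_r(hh'h'')=0 .
\]
The pairing between $W_1(\R)$ and $W_2(\R)$ has no left or right kernel, so $h$ annihilates both spaces. Consequently, every relation among Hecke operators that holds on $\sA$ also holds on $W_j(\R)$.

By Lemma \ref{lem:projector}, the $e_\pi$ act on $\sA$ as orthogonal idempotents, and satisfy
\[
he_\pi=\lambda_\pi(h)e_\pi\quad(h\in\sH),\qquad
h\Big(1-\sum_\pi e_\pi\Big)=0\quad(h\in\mathcal I^\Eis).
\]
The same is therefore true on $W_j(\R)$. Since $\lambda_\pi(e_\pi)=1$ and $e_\pi\in\mathcal I^\Eis\otimes\R$, the image of $e_\pi$ is exactly $W_{j,\pi}$, and the image of $1-\sum_\pi e_\pi$ is exactly $W_{j,\Eis}$. This proves the decomposition, and shows that $[\Sht^r_{T_j}]_\pi=e_\pi*[\Sht^r_{T_j}]$. Hence
\[
\big\langle[\Sht^r_{T_1}]_\pi,[\Sht^r_{T_2}]_\pi\big\rangle=\I_r(e_\pi^2)=\J_r(e_\pi^2).
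\]

Finally, let $\phi$ span the spherical line of $\pi$. By Lemma \ref{lem:projector} and \eqref{psi},
\[
e_\pi^2*\psi=\frac{\langle\psi,\phi\rangle_\Pet}{\langle\phi,\phi\rangle_\Pet}\,\phi
=\frac{\sP_3(\overline\phi,\eta)}{\langle\phi,\phi\rangle_\Pet}\,\phi .
\]
Applying $\sP_0(\cdot,s)$ and differentiating $r$ times gives $\J_r(e_\pi^2)=C_r(\pi)$. \qed

\end{document}
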